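\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\si}{{s_\mathrm{init}}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\mk}{\mathrm{mark}}
\newcommand{\stp}{\mathrm{stop}}

\title{Efficient Algorithms for Planning with Participation Constraints\\ and Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In planning with participation constraints, a principal commits to a policy in a Markov decision process, and an agent takes part only while doing so benefits him. Zhang, Cheng and Conitzer solved the finite-horizon problem in polynomial time for an agent whose preferences are known and whose departure is final. They left open what happens without these two assumptions. We remove both. Our agent has one of any number of totally ordered private types, and he may misreport his type and then leave and return unobserved. We compute an exactly optimal dynamic mechanism in polynomial time, for finite and discounted infinite horizons alike. When departure is final, the type may also evolve as a monotone Markov chain, provided that it changes a bounded number of times. The order is essential: two unordered types make the problem $\#\mathsf{P}$-hard. The algorithm rests on the fact that one scalar promise, made to a virtual agent, controls all deviations of all types at once.
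\end{abstract}

\section{Introduction}

{\em What should a provider offer when it cannot tell which customers are about to leave?}
Take a gym that discounts the first quarter of a membership. The discount is meant for regulars, who will repay it over the following years. But an occasional visitor can sign the same contract, enjoy the discount, cancel, and come back for the next promotion. The gym may respond with a menu of contracts. Each contract must then retain its intended customers in every contingency. It must also fail to attract the other customers, however cleverly they time their departures and returns.

The first requirement is the subject of {\em planning with participation constraints} \cite{zcc-aaai,zcc}, in which a principal controls a Markov decision process (MDP) and must keep an agent's expected onward utility nonnegative. Optimal policies are randomized and depend on the history, yet one can be found in polynomial time \cite{zcc}. The second requirement appears once the agent has private information, and it turns the problem into one of dynamic mechanism design. There, the known exact algorithms for general environments and a forward-looking agent take time exponential in the horizon, and the unrestricted problem is $\mathsf{NP}$-hard even to approximate \cite{pppr,zc}. The authors of \cite{zcc} close by asking whether some case with private information is tractable, and by proposing to let the agent re-enter. We take up both directions:
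\begin{quote}
\em Can an optimal mechanism be computed efficiently, over an arbitrarily long horizon, when the agent knows more than the principal and is free to come and go?
\end{quote}

\subsection{Special Cases and Variants}

We assume that the types are {\em ordered}: of any two types, one gets at least as much from participating as the other, in every state and under every action. This is the usual setting of one-dimensional screening. It covers a private outside option, with rewards $r(s,a)-o_i$. It also covers a private taste for quality, with rewards $\theta_i\cdot\mathrm{quality}(s,a)-\mathrm{price}(s,a)$ and nonnegative quality. Bounded payments can be built into the actions, but money is not required. We impose no monotonicity, convexity or regularity on the transitions, the prior, or the principal's rewards.

Since the principal's rewards are arbitrary, she may prefer some types to stay out. The model therefore also describes deterrence, such as the example in \cite{zcc} of discouraging gang membership that cannot be observed. Here the potential members may differ in how attractive they find the gang, and joining need not be permanent.

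\subsection{Our Results}

We show that {\em for ordered types, an exactly optimal mechanism can be computed in polynomial time} (Theorem~\ref{thm:main}). The number of types is part of the input. The agent may switch in and out at state-dependent costs without being observed. The horizon may be finite, or infinite with a common discount factor written in binary. The mechanism we find is a finite automaton of polynomial size. The main theorem of \cite{zcc} is the case of one type, a finite horizon and no re-entry.

We then let private information arrive over time. If exit is final and the principal can end the process, the type may be redrawn from a monotone Markov kernel at a constant number of publicly known occasions, and the problem stays polynomial (Theorem~\ref{thm:phases}). So for ordered types it suffices to bound the number of times the agent learns something, and the horizon can be arbitrary. In the other direction, two fixed unordered types already make the problem $\#\mathsf{P}$-hard (Claim~\ref{clm:hard}).

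The standard recursive approach keeps a promised utility for every type, so its state space has dimension at least the number of types. We replace all these promises with one. At each step the principal names a type, and a {\em virtual agent} collects that type's reward. She keeps his onward utility inside an interval determined by the switching costs. The most that a real type can obtain by any pattern of exits and entries is then bounded by a linear function of the policy, and a suitable naming makes all these bounds tight simultaneously (Lemma~\ref{lem:virtual}).

What remains is a planning problem with two-sided constraints at every history, together with linear constraints linking the contracts. The backward induction of \cite{zcc} does not apply when the MDP has cycles. We instead cut policies into stationary pieces, write a linear program over the exponentially many pieces, and separate its dual by sweeping a single multiplier across the real line (Lemma~\ref{lem:sweep}). The resulting algorithm uses the ellipsoid method and is weakly polynomial.

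\subsection{Related Work}

The closest work is \cite{zcc}. Besides its exact finite-horizon algorithm, which also allows interval constraints, it approximates the discounted problem to any precision, even when the two parties discount differently. The same authors treat turn-taking stochastic games in \cite{zcc-games}, and our pivots are modeled on their pivotal points. Gan and Mandal \cite{gm} give a bicriteria approximation for discounted MDPs with onward constraints. None of these papers has private types. Tracking onward constraints with a multiplier goes back to the theory of recursive contracts \cite{tw,mm}.

With private information, \cite{pppr,zc} give linear programs indexed by histories, which are polynomial for a constant horizon. The model of \cite{zc} is broader than ours in that the entire state is private. Recursive methods work with vectors of promised utilities \cite{fp}, or approximate the sets of attainable utilities \cite{gmmr}. The economics literature characterizes optimal or incentive-compatible mechanisms in structured environments \cite{cl,pst}, including ones with withdrawal rights or exit options \cite{ks,zz}.

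Lemma~\ref{lem:virtual} is a two-sided, discrete-time relative of Weber's prevailing charges \cite{weber} and of the Bank--El Karoui representation \cite{bek}. He, Tan and Zou \cite{htz} apply that representation to agents with ordered rewards, interpolating between the types as we do. They design one unrestricted exit payment for a given stochastic process, without menus, re-entry or complexity bounds. The link between two-mode switching and values confined between two barriers is also known; see \cite{martyr}. Our sweep is in the spirit of the largest-index-first computation of Gittins indices \cite{vwb}, and solving mechanism design problems through an optimization oracle follows \cite{cdw}.

\section{Preliminaries}

This section defines the problem, explains what makes it difficult, and introduces the virtual agent.

\subsection{Problem Setup}
\label{sec:setup}

\paragraph{The environment.}
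There is a set $\cS$ of $n$ states with an initial state $\si$, and there are at most $m$ actions in each state. Action $a$ in state $s$ leads to $s'$ with probability $P(s,a,s')$. With the remaining probability the process ends. We assume that it ends almost surely under every policy. This includes finite horizons, and it includes discounting by $\gamma$, which amounts to ending with probability $1-\gamma$ in each round. For $d\in\bR^\cS$ we write $P_{s,a}d=\sum_{s'}P(s,a,s')d_{s'}$.

We use some standard facts about such MDPs \cite{bt}. The largest expected number of steps $\tau_s$ from $s$ is finite and satisfies $\tau_s\ge 1+P_{s,a}\tau$ for every $a$. Hence Bellman operators are monotone contractions in the norm $\max_s|d_s|/\tau_s$, and optimal values, including $\tau$, can be computed by linear programming. By considering a state that maximizes $\varphi_s/\tau_s$, one also gets, for $\varphi\in\bR^\cS$,
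\begin{equation}\label{eq:compare}
\varphi_s\le\max\{0,\max_a P_{s,a}\varphi\}\ \text{ for all } s\quad\Longrightarrow\quad\varphi\le0 .
\end{equation}

\paragraph{Types and participation.}
The agent privately knows his type $i\in[k]$, which has prior probability $f_i$. His reward functions are {\em ordered}: $r_1(s,a)\ge\dots\ge r_k(s,a)$ for all $s$ and $a$. His {\em status} is either in ($1$) or out ($0$), and is initially $0$. In state $s$, leaving costs him $\alpha_s\ge0$ and entering costs him $\beta_s\ge0$. We assume $\alpha_\si=\beta_\si=0$. An entry cost above $\max_s\tau_s\cdot\max|r_i|$ is never worth paying, and we call it {\em prohibitive}. Such costs express that re-entry is impossible in some or all states.

In each round, the state $s$ is revealed and the principal recommends a status. The agent then changes his status from $e$ to any $e'$ he likes, and the principal plays an action $a$. The agent receives $e'r_i(s,a)$ minus any switching cost. The principal receives $r^P_i(s,a,e,e')$.

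\paragraph{Contracts and mechanisms.}
A {\em contract} $\pi$ draws recommendations and actions at random as a function of the public history. It may attach to them public messages from a countable set. The public history consists of the states, recommendations, actions and messages so far. It does not include the agent's status. Let $W_i(\pi)$ be the supremum of the expected total utility of type $i$ under $\pi$, over all ways of choosing his statuses.

A {\em mechanism} is a list of contracts $(\pi_1,\dots,\pi_k)$, where $\pi_j$ is run if the agent reports $j$. It is {\em incentive compatible} if type $i$'s utility from obeying $\pi_i$ is at least $W_i(\pi_j)$ for all $i$ and $j$. The case $j=i$ is the participation constraint. We seek an incentive-compatible mechanism that maximizes the principal's expected total reward from a truthful and obedient agent. By the revelation principle \cite{myerson}, no other protocol does better. All input numbers are rationals with at most $L$ bits.

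\paragraph{Recommendations as actions.}
Split each round into two steps. In state $(s,e)$, where $e$ is the previous recommendation, the principal picks a recommendation $e'$ and moves to $(s,e,e')$. There she picks $a$ and moves to $(s',e')$ with probability $P(s,a,s')$. Both kinds of state carry the switching costs of $s$, and each $r_i$ is zero in the first step. We let the agent change his status at the start of either step, before the principal's draw. This leaves $W_i$ unchanged, because a switch in the first step can be postponed to the second at no greater cost.

In the second step, let $u_i$ be $e'r_i(s,a)$ minus the cost of switching from $e$ to $e'$, and let $\psi_i=r^P_i(s,a,e,e')$. In the first step let both be zero. From Section~\ref{sec:virtual} on, $\cS$, $P$ and $\tau$ refer to this split MDP, with initial state $(\si,0)$. A contract is then just a {\em policy} with public messages. Writing $g(\pi)$ for the expected total of a reward function $g$ under $\pi$, our problem is
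\begin{equation}\label{eq:problem}
\text{maximize }\sum_j f_j\,\psi_j(\pi_j)\quad\text{subject to}\quad W_i(\pi_j)\le u_i(\pi_i)\ \text{ for all } i,j\in[k].
\end{equation}
It is always feasible: fix a stationary choice of the original actions, and let $\pi_j$ recommend a stationary best response of type $j$ to it.

\subsection{Some Natural Approaches and Why They Fail}

A first attempt is to impose participation constraints on each contract for its own type, and to evaluate a misreport as if the agent stayed to the end. This misses deviations that combine a lie with an exit.

\begin{example}
Let exit be free. The contract meant for type $1$ lasts two rounds, with $(r_1,r_2)=(3,1)$ in the first and $(0,-2)$ in the second. Type $1$ is always willing to stay. Type $2$ would get $-1$ by staying throughout, so he appears to have no interest in this contract. In fact he gets $1$ by leaving after the first round.
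\end{example}

A second attempt is to keep one promised utility per type and to search the resulting Pareto surfaces as \cite{zcc} searches its curves. Such an approach makes no use of the order on types. The following claim shows that the order cannot be ignored, even for two types.

\begin{claim}\label{clm:hard}
If the types need not be ordered, computing the principal's optimal utility is $\#\mathsf{P}$-hard, even with two types, a finite horizon, and free and final exit.
\end{claim}

\begin{proof}
Take nonnegative integers $a_1,\dots,a_N$ with $N$ even, and an integer $K$. Let $\xi_1,\dots,\xi_N$ be independent fair bits, $S_t=\sum_{t'\le t}a_{t'}\xi_{t'}$, and $M=1+\sum_t a_t$. We build an instance with optimal value $\frac12\bE(S_N-K)^+$. Its values for $K-1$ and $K$ determine $\Pr[S_N\ge K]$, and so count the solutions of a knapsack inequality, which is $\#\mathsf{P}$-hard.

The two types are equally likely. Round $0$ has no rewards, and entry after it is prohibitive. In round $t\in[N]$ the state is $(t,\xi_t)$, and round $N+1$ is the last. In rounds $1,\dots,N+1$ the principal either passes, with no rewards, or trades. A trade has $(r_1,r_2)=(1,-1)$ in odd rounds $t\le N$, $(-1,1)$ in even rounds, and $(1,0)$ in round $N+1$. Put $c_t=a_t\xi_t$ for $t\le N$ and $c_{N+1}=-K$. A trade while the agent is in pays the principal $c_t+Mr_2$ if his type is $1$, and $-Mr_2$ if it is $2$. She gets nothing otherwise.

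For the lower bound, offer both types the same contract. It always recommends staying, and in round $t$ it trades independently with probability $q_t=\Pr[S_N>K\mid \xi_{t'},\,t'\le t]$. Since $q_t$ is a martingale, each type's onward utility in round $t\ge 1$ is $0$ or $q_t$. So the mechanism is incentive compatible, and it earns $\frac12\bE\sum_t c_tq_t=\frac12\bE(S_N-K)^+$.

For the upper bound, fix an incentive-compatible mechanism. Let $X_t$ indicate that $\pi_1$ recommends being in and trades in round $t$. Let $\lambda_t$ and $\nu_t$ be the values of $S$ in the latest even round and the latest odd round up to $\min(t,N)$, or $0$ if there is none. Both are nondecreasing in $t$. Moreover, $c_t+\lambda_tr_1+\nu_tr_2$ equals $0$ for $t\le N$, and equals $S_N-K$ for $t=N+1$.

Type $1$ could draw $\omega$ uniformly from $[0,M]$ and obey $\pi_1$ until $\lambda_t>\omega$, then leave. This is not profitable, so $\bE\sum_tX_t\lambda_tr_1\ge0$. Type $2$ could report $1$ and do the same with $\nu_t$, so his truthful utility $U_2$ is at least $\bE\sum_tX_t(1-\nu_t/M)r_2$. Twice the principal's utility is therefore
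\[
\bE\sum_tX_t(c_t+Mr_2)-MU_2\ \le\ \bE\sum_tX_t(c_t+\lambda_tr_1+\nu_tr_2)\ \le\ \bE(S_N-K)^+ .\qedhere
\]
\end{proof}

\subsection{The Virtual Agent}
\label{sec:virtual}

Let $I_s=[-\alpha_s,\beta_s]$, and let $\clip_s(x)$ be the point of $I_s$ nearest to $x$. Let $\kappa$ be the largest switching cost, and put $\Gamma=1+2\kappa+\max|r_i|$. Add two artificial types with $r_0\equiv\Gamma$ and $r_{k+1}\equiv-\Gamma$.

A {\em labeled action} is a pair $b=(a,\ell)$ with $\ell\in\{0,\dots,k+1\}$. It has the transitions and rewards of $a$. We also give it a {\em virtual reward} and, for each $i\in[k]$, an {\em excess}:
\[
\rho(s,b)=r_\ell(s,a),\qquad w_i(s,b)=\bigl(r_i(s,a)-r_\ell(s,a)\bigr)^+ .
\]
A policy over labeled actions is in particular a policy, whose labels are public messages. Its {\em promise} $D(h)$ at a history $h$ ending in state $s$ is the expected onward total of $\rho$, taken before the action at $s$ is drawn. The policy is {\em admissible} if $D(h)\in I_s$ at every such history of positive probability.

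\begin{lemma}\label{lem:virtual}
(a) Every admissible policy $\pi$ satisfies $W_i(\pi)\le w_i(\pi)$ for all $i$.

(b) Every policy $\pi$ can be given labels, without changing the distribution of its states and actions, so that the result $\pi'$ is admissible and $w_i(\pi')\le W_i(\pi)$ for all $i$ simultaneously.
\end{lemma}

\begin{proof}
Subscripts $t$ denote values in step $t$, and all quantities are zero once the process has ended. All sums converge absolutely in expectation, since their terms are bounded and the expected duration is finite.

(a) Let $e_t$ be the statuses under any strategy of type $i$, with $e_0=0$. Since $D_t\in I_{s_t}$, the switching cost in step $t$ is at least $(e_t-e_{t-1})D_t$. Summing by parts and using $D_t=\bE[\rho_t+D_{t+1}\mid h_t]$ gives
\[
\bE\sum_t(e_t-e_{t-1})D_t=\bE\sum_te_t(D_t-D_{t+1})=\bE\sum_te_t\rho_t .
\]
Hence the strategy's utility is at most
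\begin{equation}\label{eq:certificate}
\bE\sum_te_t\bigl(r_i(s_t,a_t)-\rho_t\bigr),
\end{equation}
which is at most $w_i(\pi)$. The utility equals \eqref{eq:certificate} if the agent enters only when $D_t=\beta_{s_t}$ and leaves only when $D_t=-\alpha_{s_t}$.

(b) Define $r_\theta$ for real $\theta\in[0,k+1]$ by linear interpolation between consecutive integers. It is nonincreasing in $\theta$. Let $G_\theta$ be the bounded function on the histories of $\pi$ that solves
\[
G_\theta(h_t)=\bE\bigl[r_\theta(s_t,a_t)+\clip_{s_{t+1}}(G_\theta(h_{t+1}))\bigm| h_t\bigr].
\]
The right side is a contraction in the $\tau$-weighted supremum norm, so $G_\theta$ exists and is continuous in $\theta$. Also $G_0\ge\Gamma-\kappa>\kappa$ and $G_{k+1}<-\kappa$.

We define a {\em marginal type} $\theta_t$ as a function of $h_t$, starting from $\theta_0=0$. If $G_{\theta_{t-1}}(h_t)\in I_{s_t}$, keep $\theta_t=\theta_{t-1}$. If it lies above $I_{s_t}$, raise $\theta$ until $G_\theta(h_t)=\beta_{s_t}$. If it lies below, lower $\theta$ until $G_\theta(h_t)=-\alpha_{s_t}$. The bounds on $G_0$ and $G_{k+1}$ make this possible. Put
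\[
D_t=G_{\theta_t}(h_t)=\clip_{s_t}(G_{\theta_{t-1}}(h_t)).
\]
Then $D_t\in I_{s_t}$ and $D_t=\bE[r_{\theta_t}(s_t,a_t)+D_{t+1}\mid h_t]$. Obtain the label $\ell_t$ by independently rounding $\theta_t$ to an adjacent integer, with mean $\theta_t$. The resulting policy $\pi'$ has promises $D_t$, so it is admissible.

Now let type $i$ be in exactly when $\theta_t\ge i$. This strategy is available under $\pi$. It enters only when $\theta$ rises and leaves only when $\theta$ falls, so its utility equals \eqref{eq:certificate}. If $\theta_t\ge i$, then $\ell_t\ge i$ and $r_i\ge\rho_t$. Otherwise $\ell_t\le i$ and $r_i\le\rho_t$. So \eqref{eq:certificate} equals $w_i(\pi')$, which proves $w_i(\pi')\le W_i(\pi)$.
\end{proof}

By the lemma, problem \eqref{eq:problem} has the same value as the following problem, every feasible solution of which is feasible for \eqref{eq:problem}:
\begin{equation}\label{eq:virtual}
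\text{maximize }\sum_jf_j\,\psi_j(\pi_j)\ \text{ over admissible }\pi_1,\dots,\pi_k,\quad\text{subject to}\quad w_i(\pi_j)\le u_i(\pi_i)\ \text{ for all }i,j.
\end{equation}

\section{Our Algorithm and Analysis}

\begin{theorem}\label{thm:main}
For ordered types, an optimal incentive-compatible mechanism exists and can be computed exactly in time $\mathrm{poly}(n,m,k,L)$. Its contracts are randomized finite automata with $O(nk+k^2)$ memory states in total.
\end{theorem}

We first describe the algorithm and its output. The proof is completed in Section~\ref{sec:proof}.

\subsection{Overview of the Algorithm}

\paragraph{Cutting policies into segments.}
Each state $s$ has two {\em pivots} $s^-$ and $s^+$, with promises $d_{s^-}=-\alpha_s$ and $d_{s^+}=\beta_s$. Let $p_0$ be the lower pivot of the initial state, so $d_{p_0}=0$. The {\em extended MDP} has the labeled actions, which we call {\em real}, and an action $\stp(p)$ for each pivot $p$. This action is available at the state of $p$, ends the process, and has virtual reward $d_p$. It stands for delivering the promise $d_p$ in a way to be decided separately.

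A {\em rule} $\sigma$ picks one action of the extended MDP in each state. It is {\em safe} if, from every state $s$, its expected total virtual reward lies in $I_s$. A {\em branch} $(b,\sigma)$ at $s$ plays $b$ once and then follows a safe rule $\sigma$. A {\em segment} at a pivot $p$ of $s$ is a lottery over two branches at $s$ whose expected total virtual reward is exactly $d_p$. If both branches have total $d_p$, we require the lottery to pick the first. The branches then determine the probabilities, so there are finitely many segments. Once the chosen branch is announced, a segment is an admissible policy of the extended MDP.

For a segment $C$, let $g(C)$ be the expected total of a reward function $g$ over its real actions. Let $\chi_C(p)$ be the probability that it ends with $\stp(p)$. A {\em flow} assigns weights $z_C\ge0$ to the segments so that
\begin{equation}\label{eq:flow}
\sum_{C\text{ at }p}z_C=\mathbf 1[p=p_0]+\sum_Cz_C\,\chi_C(p)\qquad\text{for every pivot }p.
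\end{equation}
We write $g(z)=\sum_Cz_Cg(C)$.

\paragraph{The linear program.}
The algorithm solves
\begin{equation}\label{eq:primal}
\text{maximize }\sum_jf_j\,\psi_j(z^j)\ \text{ over flows }z^1,\dots,z^k,\quad\text{subject to}\quad w_i(z^j)\le u_i(z^i)\ \text{ for all }i,j.
\end{equation}
Its dual has a free variable $y^j_p$ for each report $j$ and pivot $p$, and a variable $\mu_{ij}\ge0$ for each pair of types. Define the reward function
\[
c^j=f_j\psi_j+\Bigl(\sum_{j'}\mu_{jj'}\Bigr)u_j-\sum_i\mu_{ij}w_i .
\]
The dual minimizes $\sum_jy^j_{p_0}$ subject to the following inequalities, imposed for each $j$ with $(c,y)=(c^j,y^j)$:
\begin{equation}\label{eq:dual}
c(C)+\sum_{p'}\chi_C(p')\,y_{p'}\le y_p\qquad\text{for every pivot $p$ and segment $C$ at $p$.}
\end{equation}
We need to separate these inequalities. We also need to show that restricting to segments loses nothing. One procedure does both.

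\paragraph{The sweep.}
Fix $c$ and $y$, and give $\stp(p)$ the $c$-reward $y_p$. For $x\in\bR$, call $c+x\rho$ the {\em weighted reward}. As $x$ grows, the best promise in state $s$ moves from the bottom of $I_s$, through its interior, to its top. We record these stages with a {\em marking} $\Lambda:\cS\to\{-,0,+\}$, ordered by $-<0<+$.

Given $\Lambda$, a state marked $-$ or $+$ must play $\stp(s^-)$ or $\stp(s^+)$, respectively. A state marked $0$ may play any action of the extended MDP. Let $V^\Lambda_s(x)$ be the optimal expected total weighted reward from $s$ under these restrictions, and let
\begin{equation}\label{eq:Q}
Q^\Lambda_s(x)=\max_b\bigl(c(s,b)+x\rho(s,b)+P_{s,b}V^\Lambda(x)\bigr),
\end{equation}
where $b$ ranges over all actions of the extended MDP at $s$. Both functions are convex and piecewise linear in $x$. We have $V_s^\Lambda\le Q_s^\Lambda$, with equality if $\Lambda(s)=0$.

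For a slope $q$, let $\mk_s(q)$ be $-$ if $q<d_{s^-}$, be $0$ if $d_{s^-}\le q<d_{s^+}$, and be $+$ if $q\ge d_{s^+}$. The {\em next pivot} of a state $s$ is $s^-$ if it is marked $-$, and $s^+$ if it is marked $0$. Algorithm~\ref{alg:sweep} raises $x$ and updates the marks. Whenever a slope crosses the promise of a pivot $p$, it checks whether $y_p$ is large enough. Crossings at the same $x$ affect one another, so line~\ref{line:fix} resolves them together.

\begin{algorithm}[ht]
\KwIn{rewards $c$ for the real actions, and a number $y_p$ for each pivot.}
\KwOut{a segment that violates \eqref{eq:dual}, or ``accept''.}
mark every state $-$, and call this marking $\Lambda$\;
\While{some state is not marked $+$}{
for each such state $s$, with next pivot $p$, find the least minimizer of $x'\mapsto Q_s^\Lambda(x')-d_px'$; let $x$ be the smallest of these numbers\;\label{line:next}
for each $s$, let $B_s$ be the set of maximizers in \eqref{eq:Q} at $x$, let $q^L_s$ be the left derivative of $Q^\Lambda_s$ at $x$, and let $b^L_s\in B_s$ be an action attaining it\;\label{line:left}
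find $\delta^R\in\bR^\cS$ with $\delta^R_s=\clip_s(q^R_s)$, where $q^R_s=\max_{b\in B_s}(\rho(s,b)+P_{s,b}\delta^R)$; let $b^R_s$ attain this maximum, and let $\Lambda'(s)=\mk_s(q^R_s)$\;\label{line:fix}
let $\sigma^L$ play $b^L_s$ if $\Lambda(s)=0$ and $\stp(s^{\Lambda(s)})$ otherwise; define $\sigma^R$ likewise from $b^R$ and $\Lambda'$\;
call a pivot $p$ of $s$ {\em crossed} if $q^L_s<d_p\le q^R_s$, and let its {\em gap} be $g_p=Q^\Lambda_s(x)-y_p-xd_p$\;
\If{some crossed pivot has a positive gap}{
choose a crossed pivot $p$, with state $s$, that maximizes $g_p/\tau_s$\;
\Return the segment at $p$ with branches $(b^L_s,\sigma^L)$ and $(b^R_s,\sigma^R)$\;
}
$\Lambda\gets\Lambda'$\;
}
\Return ``accept''\;
\caption{The sweep.}
\label{alg:sweep}
\end{algorithm}

\subsection{Handling Numerical Issues}
\label{sec:numerical}

The coefficients of a segment come from two linear systems and one mixing probability. Their encoding length is therefore polynomial in the instance and independent of $c$ and $y$. We use the following consequence of the ellipsoid method \cite[Theorem 6.4.9 and Lemma 6.5.15]{gls}. Suppose that a linear program has a finite optimum, that its constraints have polynomial encoding length, and that a violated constraint can be found in polynomial time whenever there is one. Then an optimal solution, together with a basic optimal solution of the dual program, can be found in polynomial time.

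Each iteration of the sweep takes polynomial time. For line~\ref{line:next}, use variables $x'$, $v\in\bR^\cS$ and $\hat v$. Impose $v_{s'}\ge c(s',b)+x'\rho(s',b)+P_{s',b}v$ for every action $b$ that $\Lambda$ allows at a state $s'$, and $\hat v\ge c(s,b)+x'\rho(s,b)+P_{s,b}v$ for every $b$ at $s$. For fixed $x'$ the least feasible $\hat v$ is $Q^\Lambda_s(x')$. So we minimize $\hat v-d_px'$, and then minimize $x'$ among the optimal solutions. This program involves no number computed in an earlier iteration, so encoding lengths do not accumulate. Line~\ref{line:left} solves two MDPs: one for the values at $x$, and one that minimizes the virtual reward using only maximizers.

Line~\ref{line:fix} asks for the fixed point of a monotone contraction. To compute it, let
\[
\Psi_s(\delta)=\max\Bigl\{d_{s^-},\ \max_{b\in B_s}(\rho(s,b)+P_{s,b}\delta)\Bigr\}.
\]
For $J\subseteq\cS$, let $\delta^J$ solve $\delta_s=d_{s^+}$ for $s\in J$ and $\delta_s=\Psi_s(\delta)$ for $s\notin J$. This is again an MDP. Start with $J=\cS$, and remove a state $s$ from $J$ whenever $\Psi_s(\delta^J)<d_{s^+}$. By monotonicity a removal can only lower $\delta^J$, so $\delta^J_s\le d_{s^+}$ throughout. After at most $|\cS|$ removals, $\delta^J$ is the required fixed point.

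\subsection{Decoding the Mechanism}

A flow $z$ is executed as follows. Let $Z_p=\sum_{C\text{ at }p}z_C$. To {\em start} at a pivot $p$, draw a segment $C$ at $p$ with probability $z_C/Z_p$, draw its branch, and follow that branch. When the branch calls for $\stp(p')$, do not end the process, but start at $p'$. The policy begins by starting at $p_0$. With each real action it announces the rule it will follow next. This rule is its only memory.

\begin{lemma}\label{lem:decode}
This procedure defines an admissible policy $\pi$ with $g(\pi)=g(z)$ for every reward function $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, only pivots with $Z_p>0$ are reached. On these, let $R(p,p')$ be the probability that a start at $p$ is followed by a start at $p'$. Then $Z=\mathbf 1_{p_0}+ZR$. The expected numbers of starts are $Z^0=\sum_{t\ge0}\mathbf 1_{p_0}R^t\le Z$. So there are almost surely finitely many starts, and $\pi$ is well defined.

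Write $\tau_p$ for the value of $\tau$ at the state of $p$. Since $\tau_s\ge1+P_{s,b}\tau$, every segment $C$ at $p$ satisfies
\begin{equation}\label{eq:length}
\text{expected number of real actions of }C\ \le\ \tau_p-\sum_{p'}\chi_C(p')\tau_{p'} .
\end{equation}
The vector $\Delta=Z-Z^0\ge0$ satisfies $\Delta=\Delta R$. Multiply \eqref{eq:length} by $\Delta_pz_C/Z_p$ and sum over all segments. The right sides cancel, so the part of $z$ that $\pi$ does not use contains no real actions. Hence $g(\pi)=g(z)$.

Consider the pivots reachable from $p_0$. On them, the expected total virtual reward after a start at $p$ satisfies the same linear equations as $d_p$. These equations have a unique solution because $R^t\to0$ there. So a start at $p$ delivers exactly $d_p$. Consequently, when $\pi$ arrives at $s$ having announced $\sigma$, its promise is the expected total virtual reward of $\sigma$ from $s$. This lies in $I_s$ because $\sigma$ is safe. The initial promise is $d_{p_0}=0$.
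\end{proof}

Several starts may occur before the next real action. The joint distribution of that action and the next rule can be computed in advance by solving a linear system.

\subsection{Remarks and Extensions}
\label{sec:extensions}

\paragraph{Structure of optimal mechanisms.}
Each contract follows a deterministic stationary rule until the virtual promise reaches an endpoint of its interval. Only there does it randomize or change rules.

\paragraph{Requiring participation.}
The proof applies to any feasible problem of the form \eqref{eq:problem}. In particular, we may delete the recommendation ``out'' whenever the problem stays feasible. With one type, free exit and prohibitive re-entry, the constraint then says that the agent's onward utility is nonnegative at every reachable history. This is the problem of \cite{zcc}.

\paragraph{One contract for everyone.}
Suppose that the principal cannot ask for reports and must run one policy for the whole population, with ties broken in her favor. If the order is strict, $r_1>\dots>r_k$, this problem is polynomial too.

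To see this, take best responses $e$ and $e'$ of types $i<i'$, and replace them by their pointwise maximum and minimum. The total switching cost does not rise, and the total reward rises strictly unless $e\ge e'$ almost surely. So the participating types always form an initial segment of $[k]$. Let the recommendation be the length of this segment, and define $u_i$ and $\psi_i$ accordingly. The problem becomes that of maximizing $\sum_if_i\psi_i(\pi)$ subject to $W_i(\pi)\le u_i(\pi)$ for all $i$. The same proof solves it with a single flow.

\paragraph{Types that evolve.}
Now let exit be free and final, with no rewards for either party afterwards. Let the principal have, in every state, an action that ends the process with zero rewards. She can use it whenever the agent would leave, so recommendations are unnecessary.

Partition the states into {\em phases} $\cS_1,\dots,\cS_T$ with $\si\in\cS_1$. Each transition stays in its phase, moves to the next phase, or ends the process. Phases may contain cycles, and their lengths may be random and depend on the actions. When a new phase is entered at state $s$, an agent of type $i$ privately draws a new type from a given distribution $F_s(\cdot\mid i)$. We assume that the rewards are ordered and that $F_s$ is {\em monotone}: $\sum_{j\le\ell}F_s(j\mid i)$ is nonincreasing in $i$ for every $\ell$.

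The agent reports his type at the start of every phase. A mechanism is incentive compatible if, at every report and for every current type, it is optimal to stay and to report truthfully from then on. Since only the current type affects the agent's future, the revelation principle again makes this restriction harmless.

\begin{theorem}\label{thm:phases}
For every fixed number of phases $T$, an optimal incentive-compatible mechanism in this model can be computed exactly in time $\mathrm{poly}(n,m,k,L)$.
\end{theorem}

The degree of the polynomial depends on $T$. The proof is in Section~\ref{sec:proof2}.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The main step is the analysis of the sweep. When it accepts, its guarantee covers all admissible policies, with arbitrary dependence on the history.

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:sweep} runs in polynomial time. If it returns a segment, that segment violates \eqref{eq:dual}. If it accepts, then for every pivot $p$, every admissible policy of the extended MDP that begins at the state of $p$ with promise $d_p$ has expected total $c$-reward at most $y_p$.
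\end{lemma}

\begin{proof}
Fix $\Lambda$ and $x$, and let $B_s$ be the set of maximizers in \eqref{eq:Q}. Differentiating the Bellman equation shows that the right derivatives $\delta$ of $V^\Lambda$ at $x$ are the unique solution of
\begin{equation}\label{eq:deriv}
\delta_s=d_{s^{\Lambda(s)}}\ \text{ if }\Lambda(s)\ne0,\qquad
\delta_s=\max_{b\in B_s}(\rho(s,b)+P_{s,b}\delta)\ \text{ if }\Lambda(s)=0 .
\end{equation}
For every $s$, the maximum in \eqref{eq:deriv} is the right derivative of $Q^\Lambda_s$. The same statements hold for left derivatives with $\min$ in place of $\max$. Call $\Lambda$ {\em consistent at $x$} if, for every $s$, applying $\mk_s$ to the right derivative of $Q^\Lambda_s$ at $x$ gives $\Lambda(s)$.

The initial marking is consistent at all sufficiently small $x$, because the label $k+1$ gives each $Q_s^\Lambda$ slope at most $-\Gamma<-\kappa$ there. We show that each iteration begins with a marking $\Lambda$ that is consistent at some point $x_0$, namely the previous value of $x$ if there is one.

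\medskip\noindent{\em The next crossing.}
Each $V^\Lambda_{s}$ dominates the weighted reward of a stop action, so its slope for large $x$ is at least $-\kappa$. The label $0$ then gives each $Q^\Lambda_s$ slope at least $\Gamma-\kappa>\kappa$ for large $x$. So each least minimizer in line~\ref{line:next} exists. It is the first point at which the right derivative of $Q^\Lambda_s$ reaches $d_p$, and it exceeds $x_0$. By convexity, $\Lambda$ is consistent on $[x_0,x)$ but not at $x$.

Let $\delta^L$ be the vector of left derivatives of $V^\Lambda$ at $x$. Consistency just to the left of $x$ gives
\[
\Lambda(s)=\mk_s(q^L_s),\qquad \delta^L_s=\clip_s(q^L_s),\qquad q^L_s=\min_{b\in B_s}(\rho(s,b)+P_{s,b}\delta^L).
\]
So the monotone contraction of line~\ref{line:fix} maps $\delta^L$ to a vector at least as large. It follows that $\delta^L\le\delta^R$, $q^L\le q^R$ and $\Lambda\le\Lambda'$. If $\Lambda'$ were equal to $\Lambda$, then $\delta^R$ would solve \eqref{eq:deriv} and $\Lambda$ would be consistent at $x$. Hence some mark increases, and there are at most $2|\cS|$ iterations. With Section~\ref{sec:numerical}, this bounds the running time.

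The rules $\sigma^L$ and $\sigma^R$ have expected total virtual rewards $\delta^L$ and $\delta^R$, so they are safe. The branches $(b^L_s,\sigma^L)$ and $(b^R_s,\sigma^R)$ have totals $q^L_s$ and $q^R_s$, so they form a segment at any crossed pivot of $s$. Write $v=V^\Lambda(x)$ and $\hat v=Q^\Lambda(x)$. Every gap is nonnegative, since the stop actions take part in \eqref{eq:Q}.

\medskip\noindent{\em If all crossed pivots have gap zero.}
Let $s$ be a state whose mark changes. If its old mark is $0$, then $v_s=\hat v_s$. If its old mark is $-$, then $s^-$ is crossed, and again $v_s=\hat v_s$. If its new mark is $+$, then $s^+$ is crossed, and $y_{s^+}+xd_{s^+}=\hat v_s=v_s$. Therefore $v$ also solves the Bellman equation for $\Lambda'$ at $x$. This gives $V^{\Lambda'}(x)=v$ and $Q^{\Lambda'}(x)=\hat v$, with the same sets $B_s$. Now $\delta^R$ solves \eqref{eq:deriv} for $\Lambda'$, so $\Lambda'$ is consistent at $x$, as required.

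\medskip\noindent{\em If some crossed pivot has a positive gap.}
Let $p$ be the chosen pivot, let $s^*$ be its state, and put $\eta=g_p/\tau_{s^*}>0$. Let $v^R$ be the vector of expected total weighted rewards of $\sigma^R$ at $x$, and let $\varphi=v-v^R-\eta\tau$. There are three kinds of state.
\begin{itemize}
\item If $\Lambda'(s)=\Lambda(s)\ne0$, then $v^R_s=v_s$, so $\varphi_s\le0$.
\item If $\Lambda'(s)$ is $+$ and $\Lambda(s)$ is not, then $s^+$ is crossed. So $v^R_s=\hat v_s-g_{s^+}\ge v_s-\eta\tau_s$ by the choice of $p$, and $\varphi_s\le0$.
\item If $\Lambda'(s)=0$, then $v^R_s=\hat v_s-P_{s,b^R_s}(v-v^R)$. As $v_s\le\hat v_s$, we get $\varphi_s\le P_{s,b^R_s}\varphi$.
\end{itemize}
By \eqref{eq:compare}, $v-v^R\le\eta\tau$. So the branch $(b^R_{s^*},\sigma^R)$ has expected weighted reward
\[
\hat v_{s^*}-P_{s^*,b^R_{s^*}}(v-v^R)\ \ge\ \hat v_{s^*}-\eta(\tau_{s^*}-1)\ >\ \hat v_{s^*}-g_p\ =\ y_p+xd_p .
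\]
The rule $\sigma^L$ has values $v$, so the other branch has expected weighted reward $\hat v_{s^*}>y_p+xd_p$. Thus the returned segment has expected weighted reward above $y_p+xd_p$. Its virtual reward is exactly $d_p$, so it violates \eqref{eq:dual}.

\medskip\noindent{\em If the algorithm accepts.}
Define $V$ and $Q$ on all of $\bR$ by using $V^\Lambda$ and $Q^\Lambda$ on the interval of $x$ during which $\Lambda$ is the current marking. The first and last intervals are unbounded, and we showed that the definitions agree at the endpoints. Equation \eqref{eq:Q} holds for $V$ and $Q$ everywhere.

Let $x_p$ be the point at which $p$ was crossed. Then $x_{s^-}\le x_{s^+}$, and $V_s=Q_s$ on $[x_{s^-},x_{s^+}]$. To the left of this interval $V_s$ is the line $y_{s^-}+xd_{s^-}$, and to the right it is $y_{s^+}+xd_{s^+}$. Also $V_s(x_p)=Q_s(x_p)=y_p+x_pd_p$ for both pivots of $s$. Hence, if $\bar x$ is the point of the interval nearest to $x$,
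\[
V_s(x)=Q_s(\bar x)+\max_{D\in I_s}(x-\bar x)D .
\]
Let $\varphi_s$ be the supremum of $c(\pi)+x\rho(\pi)-V_s(x)$ over all $x$ and all admissible policies $\pi$ of the extended MDP that begin at $s$. Here the totals include stop actions. Since $\rho(\pi)\in I_s$,
\[
c(\pi)+x\rho(\pi)-V_s(x)\ \le\ c(\pi)+\bar x\rho(\pi)-Q_s(\bar x).
\]
The right side is bounded, so $\varphi_s$ is finite. After its first step, $\pi$ continues with admissible policies. So by \eqref{eq:Q}, the right side is at most $\max_bP_{s,b}\varphi$. Now \eqref{eq:compare} gives $\varphi\le0$. Taking $x=x_p$ and $\rho(\pi)=d_p$ yields $c(\pi)\le y_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Segments are admissible policies of the extended MDP. So by Lemma~\ref{lem:sweep}, the sweep accepts exactly when all inequalities \eqref{eq:dual} hold. Running it once for each $j$, and checking $\mu\ge0$, separates the dual of \eqref{eq:primal} in polynomial time.

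The dual is feasible: by \eqref{eq:length}, we can take $\mu=0$ and $y^j_p=\tau_p\max|f_j\psi_j|$. Let $(\mu,y)$ be any dual solution, and let $(\pi_1,\dots,\pi_k)$ be any feasible solution of \eqref{eq:virtual}. Each $\pi_j$ has initial promise $0=d_{p_0}$, so Lemma~\ref{lem:sweep} gives
\[
\sum_jf_j\psi_j(\pi_j)\ \le\ \sum_jf_j\psi_j(\pi_j)+\sum_{i,j}\mu_{ij}\bigl(u_i(\pi_i)-w_i(\pi_j)\bigr)\ =\ \sum_jc^j(\pi_j)\ \le\ \sum_jy^j_{p_0}.
\]
Problem \eqref{eq:problem} is feasible, and hence so is \eqref{eq:virtual}. The dual therefore has a finite optimum, which is at least the common value of these two problems.

By Section~\ref{sec:numerical}, we can compute in polynomial time a basic optimal solution $(z^1,\dots,z^k)$ of \eqref{eq:primal}. Its value equals the dual optimum. Lemma~\ref{lem:decode} turns it into a feasible solution of \eqref{eq:virtual} with that value. By Lemma~\ref{lem:virtual}, this is an optimal incentive-compatible mechanism. Program \eqref{eq:primal} has $O(nk+k^2)$ constraints other than nonnegativity, so a basic solution uses $O(nk+k^2)$ segments. Each segment contributes two rules.
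\end{proof}

\subsection{Proof of Theorem~\ref{thm:phases}}
\label{sec:proof2}

Let $s$ be a state at which a phase can begin. Consider the incentive-compatible mechanisms that begin at $s$, just before the report. Each generates a vector $(U_i,\Pi_i)_{i\in[k]}$, where $U_i$ and $\Pi_i$ are the expected onward utilities of the agent and the principal when the agent's new type is $i$. Let $Y_s$ be the set of these vectors. It is convex, since we can choose between mechanisms by a public lottery. We prove two statements by backward induction on the phase.
\begin{enumerate}
\item[(i)] Every vector in $Y_s$ satisfies $U_1\ge\dots\ge U_k\ge0$.
\item[(ii)] $Y_s$ is the convex hull of a finite set $Y^*_s$ of vectors of polynomial encoding length. Given a rational linear objective, we can find in polynomial time a maximizer in $Y^*_s$ and a mechanism that generates it.
\end{enumerate}
The theorem is statement (ii) at $\si$, for the objective $\sum_if_i\Pi_i$.

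\paragraph{One phase as an MDP.}
Take the states of the phase of $s$, with a fresh copy of $s$ as the initial state. Replace each state $s'$ at which the next phase can begin by a {\em menu state}. Its actions are the vectors $(U,\Pi)\in Y^*_{s'}$. Such an action ends the process, and for type $i$ it pays
\[
\sum_jF_{s'}(j\mid i)\,U_j\ \text{ to the agent,}\qquad\sum_jF_{s'}(j\mid i)\,\Pi_j\ \text{ to the principal.}
\]
The last phase has no menu states. By (i) for the next phase and the monotonicity of $F_{s'}$, the agent's rewards at menu states are nonnegative and ordered. Make exit free, and make entry prohibitive except at the initial state. Let $u_i$ and $\psi_i$ be the agent's and the principal's rewards in this MDP.

Suppose that the continuation mechanism at $s'$ is incentive compatible, with vector $(U,\Pi)$. Whatever he reported before, an agent who arrives with type $i$ can obtain at most $\sum_jF_{s'}(j\mid i)U_j$, and he obtains this by being truthful. By (ii) for the next phase, the available continuation vectors are exactly the means of lotteries over $Y^*_{s'}$. Therefore
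\[
Y_s=\bigl\{(u_i(\pi_i),\psi_i(\pi_i))_{i\in[k]}\ :\ W_i(\pi_j)\le u_i(\pi_i)\text{ for all }i,j\bigr\},
\]
where the $\pi_j$ range over the policies of this MDP. The set is nonempty, since the principal can end the process at once. For $i<j$ we have $U_i\ge W_i(\pi_j)\ge W_j(\pi_j)\ge U_j$, and $U_k\ge W_k(\pi_k)\ge0$. This proves (i).

\paragraph{Optimizing over $Y_s$.}
The proof of Theorem~\ref{thm:main} is unchanged if each $f_j\psi_j$ is replaced by any linear combination of $u_j$ and $\psi_j$. So every rational linear objective on $Y_s$ is maximized by a basic feasible solution of \eqref{eq:primal}. Let $Y^*_s$ be the set of vectors generated by these basic solutions. It is finite, and it is contained in $Y_s$ by Lemmas~\ref{lem:virtual} and~\ref{lem:decode}. Its members have polynomial encoding length, because \eqref{eq:primal} has polynomially many rows and entries of polynomial length. A point outside its convex hull could be separated by a rational objective, so $Y_s$ is that convex hull.

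It remains to run the sweep, although a menu state may have exponentially many actions. Fix a label $\ell$. The sign of $r_i-r_\ell$ is determined by the order, so $\rho$, each $w_i$, and hence $c^j$ are affine functions of $(U,\Pi)\in Y^*_{s'}$. For any given $x$, we can therefore find a labeled action that maximizes $c^j+x\rho$ with $k+2$ calls to the algorithm for the next phase. This separates the constraints of a menu state in the linear programs for line~\ref{line:next} and for $V^\Lambda(x)$.

All actions at a menu state end the process. So lines~\ref{line:left} and~\ref{line:fix} need only two members of $B_{s'}$, those with the smallest and the largest $\rho$. We find them by maximizing $c^j+(x\mp\varepsilon)\rho$. An $\varepsilon>0$ of polynomial encoding length is small enough, since $x$ and all rewards have polynomial length.

Every action that appears in a returned segment comes with a mechanism for the next phase, which we run when that action is played. Each phase thus makes polynomially many calls, of polynomial size, to the next one. For fixed $T$ the total time is polynomial, which proves (ii). \qed

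\section{Future Research}

Theorem~\ref{thm:phases} assumes that exit is final. With hidden re-entry, the value of arriving at a new phase depends on the agent's status, and the advantage of being in need not be monotone in his type. We do not know whether evolving types and hidden re-entry can be handled together. We also do not know whether the exponent of the running time can be made independent of the number of phases.

Our algorithm relies on the ellipsoid method. The sweep has only linearly many iterations, which suggests looking for a direct algorithm that also adjusts the multipliers of the incentive constraints.

Finally, all types in our model share their discount factor and their switching costs. When they differ in these respects, their participation decisions need not be nested, and a single marginal type no longer describes them. It would be useful to know which such differences still allow a one-dimensional promise.

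\end{document}
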